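\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dist}{dist}

\title[Anomalous dissipation by convexity]{A short proof that the Osgood threshold for anomalous dissipation is sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liss, Luan, and Tan showed that a divergence-free velocity field on $\T^2$ can have any prescribed concave, non-Osgood modulus of continuity and still dissipate a passive scalar anomalously. We give a short proof of their theorem. One estimate shows that the inviscid solution stays in a sequence of convex, translation-invariant sets of partially mixed functions. A second shows that the squared distance from the diffusive solution to these sets is at most a constant times the dissipated energy. The velocity field is explicit, and it works for every smooth, mean-free initial datum that depends only on the first coordinate.
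\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a bounded, divergence-free velocity field on $[0,1]\times\T^2$, where $\T^2=(\R/2\pi\Z)^2$. A passive scalar with diffusivity $\nu>0$ and smooth initial datum $f_0$ evolves by
\begin{equation}\label{eq:ADE}
\partial_t f^\nu+u\cdot\nabla f^\nu=\nu\Delta f^\nu,\qquad f^\nu(0)=f_0.
\end{equation}
We write $\|\cdot\|$, $\langle\cdot,\cdot\rangle$, and $\dist$ for the norm, inner product, and distance in the real space $L^2(\T^2)$, with the measure normalized to have total mass one.

Equation \eqref{eq:ADE} has a unique solution in $C([0,1];L^2)\cap L^2([0,1];H^1)$. The term $u\cdot\nabla f^\nu$ is then square integrable, so the $L^2$ theory of the heat equation gives
\begin{equation}\label{eq:regularity}
\partial_tf^\nu,\ \Delta f^\nu\in L^2([0,1]\times\T^2).
\end{equation}
The energy identity reads
\begin{equation}\label{eq:energy}
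\|f^\nu(1)\|^2+2\E_\nu=\|f_0\|^2,
\qquad \E_\nu:=\nu\int_0^1\|\nabla f^\nu(t)\|^2\dd t.
\end{equation}
One speaks of \emph{anomalous dissipation} when $\liminf_{\nu\to0}\E_\nu>0$.

Drivas, Elgindi, Iyer, and Jeong \cite{DEIJ} produced this behavior with a deterministic sequence of ever finer shears. Later constructions reached the Obukhov--Corrsin range of regularity (Colombo, Crippa, and Sorella \cite{CCS}), treated all mean-free $H^1$ data with one flow (Armstrong and Vicol \cite{AV}), and dissipated all of the energy (Hess-Childs and Rowan \cite{HCR}).

Our concern is how regular $u$ can be. Let $\omega:[0,\pi]\to[0,\infty)$ be a modulus of continuity, that is, a continuous increasing function with $\omega(0)=0$, and let $C^\omega(\T^2)$ be the space with norm
\[
\|g\|_{C^\omega}=\|g\|_{L^\infty}+\sup_{0<d_{\T^2}(z,z')\le\pi}\frac{|g(z)-g(z')|}{\omega(d_{\T^2}(z,z'))}.
\]
A field in $L^\infty([0,1];C^\omega)$ can dissipate anomalously only if $\omega$ is \emph{non-Osgood}:
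\begin{equation}\label{eq:nonOsgood}
\int_0^\pi\frac{\mathrm dr}{\omega(r)}<\infty;
\end{equation}
see the introduction of \cite{LLT}. Elgindi and Liss \cite{EL} came within a power of a logarithm of Lipschitz regularity and asked whether \eqref{eq:nonOsgood} is the only restriction. For concave moduli, Colombo and Kumar \cite{CK} showed that it is the only restriction for non-uniqueness of integrable solutions of the continuity equation. Liss, Luan, and Tan \cite[Theorem~1]{LLT} then settled the question for anomalous dissipation, with $f_0=\cos(mx)$ for some large integer $m$. We give a short, self-contained proof of their theorem in the following form.

\begin{theorem}\label{thm:main}
For each concave modulus of continuity $\omega$ satisfying \eqref{eq:nonOsgood}, there is a divergence-free field
\[
u\in L^\infty([0,1];C^\omega(\T^2))\cap L^\infty_{\mathrm{loc}}([0,1);W^{1,\infty}(\T^2))
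\]
with the following property. If $f_0$ is smooth, mean free, and depends only on $x$, then the solutions of \eqref{eq:ADE} satisfy
\begin{equation}\label{eq:main}
\nu\int_0^1\|\nabla f^\nu(t)\|^2\dd t\ge\frac1{500}\|f_0\|^2\qquad\text{for every }\nu>0.
\end{equation}
In particular, anomalous dissipation occurs for $f_0(x,y)=\cos(mx)$ and every integer $m\ge1$.
\end{theorem}

\begin{remark}
The field in \cite{LLT} involves phases that depend on the datum and are found by an averaging argument. Here all phases are zero and $m=1$ is allowed. On the other hand, for its datum and $\nu\le1$, the proof in \cite{LLT} gives the better constant $1/4$ in \eqref{eq:main}.
\end{remark}

\begin{remark}
In \cite[Theorem~2]{LLT}, non-uniqueness of bounded solutions of the transport equation is deduced from anomalous dissipation by the time reflection of \cite[Theorem~3]{DEIJ}. That deduction applies equally to the field of Theorem~\ref{thm:main}.
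\end{remark}

\subsection{Main ideas and comparison with \texorpdfstring{\cite{LLT}}{Liss--Luan--Tan}}

We take the velocity field from \cite{LLT}, which builds on \cite{DEIJ,EL}. It consists of alternating sawtooth shears with dyadic frequencies and constant strength, and \eqref{eq:nonOsgood} is what fits them into unit time. We also keep from \cite{LLT} the use of alternating cones, and the principle that the corners of the sawtooth cause summable errors because the stretching outpaces the growth of the shear frequency.

The difference lies in the treatment of diffusion. The proof in \cite{LLT} follows the Fourier mass of the diffusive solution. It approximates each mode by glued Couette solutions, estimates the resulting boundary layers and Fourier tails, and removes cross terms by averaging over phases. It then differentiates in $\nu$ to find phases that serve all diffusivities at once. We replace these steps by two short estimates.

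The first, Lemma~\ref{lem:transport}, involves no diffusion. It shows that after $n$ shears the inviscid solution belongs to a set $\K_n$ of functions whose integrals along certain line segments are small. The proof counts the pieces into which a shear cuts a segment. This is an elementary case of the competition between expansion and cutting in piecewise hyperbolic dynamics. Testing functions along curves in a cone of directions is familiar from the work of Demers and Liverani \cite{DL}. For time-periodic sawtooth shears, such arguments appear in Elgindi, Liss, and Mattingly \cite{ELM}, who also exploit their insensitivity to translations; see also \cite{LM}.

The second, Lemma~\ref{lem:distance}, is the main new ingredient. The usual way to transfer information from the inviscid solution $f$ to $f^\nu$, as in \cite{CKRZ,DEIJ}, is an energy estimate such as
\[
\ddt\|f^\nu-f\|^2\le2\nu\|\nabla f^\nu\|\,\|\nabla f\|.
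\]
Its drawback is that $\nabla f$ may be much larger than $\nabla f^\nu$. We instead compare $f^\nu$, in Lagrangian coordinates, with its \emph{nearest point} in $\K_n$. Since $\K_n$ is convex and translation invariant, the nearest-point map is an $L^2$ contraction that commutes with translations, so it does not increase the $L^2$ norm of the gradient. (The same reasoning derives total variation bounds from $L^1$ contraction for conservation laws; see for example \cite{CM}.) The right-hand side above then becomes a constant multiple of the dissipation rate $\nu\|\nabla f^\nu\|^2$. A solution that dissipates little must therefore stay close to every $\K_n$. This forces $\|f^\nu(1)\|$ to be well below $\|f_0\|$, contradicting \eqref{eq:energy}.

Section~\ref{sec:velocity} defines the field. Section~\ref{sec:lines} introduces the sets $\K_n$, proves the first estimate, and states the second, which is proved in Section~\ref{sec:distance}. Section~\ref{sec:conclusion} combines the two.

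\section{The velocity field and its modulus of continuity}\label{sec:velocity}

This section recalls the construction of \cite[Section~2]{LLT}, with shear strength $9$ and no phases.

Let $S(y)$ be the distance from $y\in\R$ to $2\pi\Z$. It takes values in $[0,\pi]$ and has slope $\pm1$ between its corners, which lie at $\pi\Z$. For $n\ge0$ and a constant $c>0$, set
\[
r_n=\pi2^{-n},\qquad \alpha_n=c\,\omega(r_n),\qquad
\tau_n=\frac{9}{2^n\alpha_n}=\frac9{\pi c}\,\frac{r_n}{\omega(r_n)}.
\]
Since $\omega$ is increasing, $r_n/\omega(r_n)\le2\int_{r_{n+1}}^{r_n}\mathrm dr/\omega(r)$, and this is summable by \eqref{eq:nonOsgood}. We can therefore fix $c$ so that $\sum_n\tau_n=1$. Put $t_n=\sum_{j<n}\tau_j$, so that $t_0=0$ and $t_n\uparrow1$. For $t\in[t_n,t_{n+1})$, let $u(t)=u_n$, where
\[
u_n(x,y)=
\begin{cases}
\bigl(\alpha_nS(2^ny),\,0\bigr),&n\text{ even},\\
\bigl(0,\,\alpha_nS(2^nx)\bigr),&n\text{ odd}.
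\end{cases}
\]

\begin{lemma}\label{lem:modulus}
The field $u$ is divergence free and has the regularity stated in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Each $u_n$ is divergence free, Lipschitz, and bounded by $\pi c\,\omega(\pi)$. Only finitely many of them act before any time $T<1$. If $d_{\T^2}(z,z')=r\le\pi$, then
\[
|u_n(z)-u_n(z')|\le\alpha_n\min\{2^nr,\pi\}
=\pi c\,\omega(r_n)\min\{r/r_n,1\}\le\pi c\,\omega(r).
\]
The last step uses concavity when $r\le r_n$ and monotonicity when $r\ge r_n$.
\end{proof}

The flow of the $n$th shear over its whole time interval is the area-preserving map $\Phi_n(z)=z+\tau_nu_n(z)$. For even $n$,
\begin{equation}\label{eq:Phi}
\Phi_n^{\pm1}(x,y)=\bigl(x\pm9\cdot2^{-n}S(2^ny),\,y\bigr),
\end{equation}
and for odd $n$ the two coordinates exchange roles.

\section{Line integrals under alternating shears}\label{sec:lines}

We now define the sets $\K_n$ and state the two estimates on which the proof rests. Functions on $\T^2$ are regarded as periodic functions on $\R^2$. Let
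\[
V_n=
\begin{cases}
\{(1,s):|s|\le1\},&n\text{ even},\\
\{(s,1):|s|\le1\},&n\text{ odd},
\end{cases}
\qquad a_n=\pi4^{-n},\qquad b_n=\frac{1-2^{-n}}4 .
\]
Define $\K_n$ to be the closure in $L^2(\T^2)$ of the set of continuous functions $g$ such that
\begin{equation}\label{eq:lines}
\left|\int_0^\ell g(z+rv)\dd r\right|\le a_n+b_n\ell
\qquad\text{for all }z\in\R^2,\ v\in V_n,\ \ell>0.
\end{equation}
The set $\K_n$ contains $0$ and is closed, convex, and invariant under translations of $\T^2$. Without diffusion, each shear carries one of these sets into the next.

\begin{lemma}\label{lem:transport}
If $g\in\K_n$, then $g\circ\Phi_n^{-1}\in\K_{n+1}$.
\end{lemma}

\begin{proof}
Composition with $\Phi_n^{-1}$ is an isometry of $L^2$, so we may assume that $g$ is continuous and satisfies \eqref{eq:lines}. By symmetry, we may take $n$ even. Fix $z\in\R^2$, $v=(s,1)\in V_{n+1}$, and $\ell>0$, and let $\gamma(r)=\Phi_n^{-1}(z+rv)$.

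The corners of $S(2^ny)$ are $\pi2^{-n}$ apart. By \eqref{eq:Phi}, they divide $[0,\ell]$ into at most $2+2^n\ell/\pi$ intervals $I$, on each of which $\gamma$ has constant velocity
\[
\gamma'=(\lambda,1)=\lambda w,\qquad\text{where}\quad
\lambda=s\pm9,\quad|\lambda|\ge8,\quad w=(1,1/\lambda)\in V_n.
\]
Thus $\gamma(I)=\{z'+\rho w:0\le\rho\le|\lambda||I|\}$, where $z'$ is one of its endpoints, and \eqref{eq:lines} gives
\[
\left|\int_Ig(\gamma(r))\dd r\right|
=\frac1{|\lambda|}\left|\int_0^{|\lambda||I|}g(z'+\rho w)\dd\rho\right|
\le\frac{a_n}8+b_n|I|.
\]
Summing over the intervals, we obtain
\[
\left|\int_0^\ell g(\gamma(r))\dd r\right|
\le\Bigl(2+\frac{2^n\ell}\pi\Bigr)\frac{a_n}8+b_n\ell
=\frac{a_n}4+\Bigl(b_n+\frac{2^{-n}}8\Bigr)\ell
=a_{n+1}+b_{n+1}\ell.\qedhere
\]
\end{proof}

With diffusion the scalar may leave these sets, but only by an amount controlled by the energy it dissipates.

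\begin{lemma}\label{lem:distance}
Let $\K\subset L^2(\T^2)$ be nonempty, closed, convex, and translation invariant. For every $n\ge0$ and $\nu>0$, the solution of \eqref{eq:ADE} satisfies
\[
\dist\bigl(f^\nu(t_{n+1})\circ\Phi_n,\K\bigr)^2
\le\dist\bigl(f^\nu(t_n),\K\bigr)^2+200\,\nu\int_{t_n}^{t_{n+1}}\|\nabla f^\nu(t)\|^2\dd t.
\]
\end{lemma}

\section{Proof of the distance lemma}\label{sec:distance}

Fix $\K$ as in Lemma~\ref{lem:distance}. For $g\in L^2$, let $\Pi g$ be the unique nearest point to $g$ in $\K$, and put
\[
Rg=g-\Pi g,\qquad D(g)=\|Rg\|^2=\dist(g,\K)^2.
\]
The maps $\Pi$ and $R$ are in general nonlinear. The first two properties below are classical \cite{Moreau}, and we include their proofs for completeness. Only the third uses translation invariance.

\begin{lemma}\label{lem:projection}
The following hold.
\begin{enumerate}
\item[(i)] $\|Rg-Rh\|\le\|g-h\|$ for all $g,h\in L^2$.
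\item[(ii)] $D$ is continuously differentiable on $L^2$, and its gradient at $g$ is $2Rg$.
\item[(iii)] If $g\in H^1$, then $Rg\in H^1$ and $\|\nabla(Rg)\|\le\|\nabla g\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By convexity of $\K$, we have $\langle Rg,\Pi h-\Pi g\rangle\le0$ and $\langle Rh,\Pi g-\Pi h\rangle\le0$. Adding these gives $\langle Rg-Rh,\Pi g-\Pi h\rangle\ge0$. Now expand the squared norm of $g-h=(Rg-Rh)+(\Pi g-\Pi h)$.

(ii) Since $\Pi g\in\K$,
\[
D(g+h)\le\|g+h-\Pi g\|^2=D(g)+2\langle Rg,h\rangle+\|h\|^2.
\]
Applying this also to the pair $(g+h,-h)$ and using (i), we find
\[
|D(g+h)-D(g)-2\langle Rg,h\rangle|\le3\|h\|^2.
\]
The gradient is therefore $2Rg$, which is continuous in $g$ by (i).

(iii) Translations are isometries of $L^2$ that map $\K$ onto itself, so they commute with $R$. By (i),
\[
\|(Rg)(\cdot+\xi)-Rg\|\le\|g(\cdot+\xi)-g\|\qquad\text{for all }\xi\in\R^2.
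\]
Hence the difference quotients of $Rg$ in the $j$th coordinate direction are bounded in $L^2$ by $\|\partial_jg\|$. It follows that $Rg\in H^1$ and $\|\partial_j(Rg)\|\le\|\partial_jg\|$ for $j=1,2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:distance}]
For $t\in[t_n,t_{n+1}]$, let $X_t(z)=z+(t-t_n)u_n(z)$ be the flow of $u_n$ started at time $t_n$. Its inverse is $z\mapsto z-(t-t_n)u_n(z)$. Both maps preserve area and have Lipschitz constant at most $1+2^n\alpha_n\tau_n=10$. Therefore
\begin{equation}\label{eq:distortion}
\|\nabla(h\circ X_t^{\pm1})\|\le10\|\nabla h\|\qquad\text{for all }h\in H^1.
\end{equation}

Set $g(t)=f^\nu(t)\circ X_t$. The change of variables $(t,z)\mapsto(t,X_t(z))$ is bi-Lipschitz, so \eqref{eq:ADE}, \eqref{eq:regularity}, and the chain rule give
\[
\partial_tg=\nu(\Delta f^\nu)\circ X_t\in L^2([t_n,t_{n+1}]\times\T^2).
\]
In particular, $g$ is absolutely continuous with values in $L^2$. By Lemma~\ref{lem:projection}(ii), $D(g(t))$ is absolutely continuous as well, and for almost every $t$,
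\[
\ddt D(g)=2\nu\bigl\langle Rg,(\Delta f^\nu)\circ X_t\bigr\rangle
=-2\nu\bigl\langle\nabla\bigl((Rg)\circ X_t^{-1}\bigr),\nabla f^\nu\bigr\rangle.
\]
By \eqref{eq:distortion}, Lemma~\ref{lem:projection}(iii), and \eqref{eq:distortion} again,
\[
\bigl\|\nabla\bigl((Rg)\circ X_t^{-1}\bigr)\bigr\|
\le10\|\nabla(Rg)\|\le10\|\nabla g\|\le100\|\nabla f^\nu\|.
\]
Thus $\ddt D(g)\le200\,\nu\|\nabla f^\nu\|^2$. Since $g(t_n)=f^\nu(t_n)$ and $g(t_{n+1})=f^\nu(t_{n+1})\circ\Phi_n$, integrating in time proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:conclusion}

It remains to sum the distance estimate over the shears and pass to the final time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be the field of Section~\ref{sec:velocity}, which has the required regularity by Lemma~\ref{lem:modulus}. Fix $\nu>0$. By linearity, we may assume $\|f_0\|=1$.

Since $f_0=f_0(x)$ is mean free, full periods contribute nothing to its integral over an interval, and its positive and negative parts have equal mass. The integral over any interval is therefore at most $\frac12\int_{-\pi}^\pi|f_0|\dd x\le\pi=a_0$ in absolute value. Hence $f_0\in\K_0$.

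Let $d_n=\dist(f^\nu(t_n),\K_n)$, so that $d_0=0$. Since $\Phi_n$ preserves area, Lemma~\ref{lem:transport} and then Lemma~\ref{lem:distance} give
\[
d_{n+1}^2\le\dist\bigl(f^\nu(t_{n+1})\circ\Phi_n,\K_n\bigr)^2
\le d_n^2+200\,\nu\int_{t_n}^{t_{n+1}}\|\nabla f^\nu(t)\|^2\dd t.
\]
Summing, we obtain
\begin{equation}\label{eq:dn}
d_n\le10\sqrt{2\E_\nu}\qquad\text{for all }n\ge0.
\end{equation}

For $J\in\N$, divide $\T^2$ into squares of side $\ell=2\pi/J$, and let $Q_J$ replace a function by its average on each square. The operators $Q_J$ are orthogonal projections on $L^2$ and converge strongly to the identity as $J\to\infty$. Each $V_n$ contains a coordinate direction, so by Fubini's theorem, \eqref{eq:lines} implies $|Q_Jg|\le a_n/\ell+b_n$ on every square. By density, $\|Q_Jg\|\le a_n/\ell+1/4$ for all $g\in\K_n$. Together with \eqref{eq:dn}, this yields
\[
\|Q_Jf^\nu(t_n)\|\le\frac{a_n}\ell+\frac14+10\sqrt{2\E_\nu}.
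\]
Because $u$ is bounded and $\nu>0$, we have $f^\nu\in C([0,1];L^2)$. Letting first $n\to\infty$ and then $J\to\infty$, we conclude that
\[
\|f^\nu(1)\|\le\frac14+10\sqrt{2\E_\nu}.
\]
Finally, the energy identity \eqref{eq:energy} gives
\[
1\le\|f^\nu(1)\|+\sqrt{2\E_\nu}\le\frac14+11\sqrt{2\E_\nu}.
\]
Hence $\E_\nu\ge\frac12\left(\frac3{44}\right)^2>\frac1{500}$, which is \eqref{eq:main}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AV}
Scott Armstrong and Vlad Vicol.
\newblock Anomalous diffusion by fractal homogenization.
\newblock {\em Annals of PDE}, 11(1):2, 2025.

\bibitem{CCS}
Maria Colombo, Gianluca Crippa, and Massimo Sorella.
\newblock Anomalous dissipation and lack of selection in the {Obukhov--Corrsin} theory of scalar turbulence.
\newblock {\em Annals of PDE}, 9(2):21, 2023.

\bibitem{CK}
Roberto Colombo and Anuj Kumar.
\newblock Sharpness of the {Osgood} criterion for the continuity equation with divergence-free vector fields.
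\newblock arXiv:2601.12096, 2026.

\bibitem{CKRZ}
Peter Constantin, Alexander Kiselev, Lenya Ryzhik, and Andrej Zlato{\v{s}}.
\newblock Diffusion and mixing in fluid flow.
\newblock {\em Annals of Mathematics}, 168(2):643--674, 2008.

\bibitem{CM}
Michael~G. Crandall and Andrew Majda.
\newblock Monotone difference approximations for scalar conservation laws.
\newblock {\em Mathematics of Computation}, 34(149):1--21, 1980.

\bibitem{DL}
Mark~F. Demers and Carlangelo Liverani.
\newblock Stability of statistical properties in two-dimensional piecewise hyperbolic maps.
\newblock {\em Transactions of the American Mathematical Society}, 360(9):4777--4814, 2008.

\bibitem{DEIJ}
Theodore~D. Drivas, Tarek~M. Elgindi, Gautam Iyer, and In-Jee Jeong.
\newblock Anomalous dissipation in passive scalar transport.
\newblock {\em Archive for Rational Mechanics and Analysis}, 243(3):1151--1180, 2022.

\bibitem{EL}
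Tarek~M. Elgindi and Kyle~L. Liss.
\newblock Norm growth, non-uniqueness, and anomalous dissipation in passive scalars.
\newblock {\em Archive for Rational Mechanics and Analysis}, 248(6):120, 2024.

\bibitem{ELM}
Tarek~M. Elgindi, Kyle~L. Liss, and Jonathan~C. Mattingly.
\newblock Optimal enhanced dissipation and mixing for a time-periodic, {Lipschitz} velocity field on $\mathbb T^2$.
\newblock arXiv:2304.05374, 2023.

\bibitem{HCR}
Elias Hess-Childs and Keefer Rowan.
\newblock A universal total anomalous dissipator.
\newblock {\em Communications in Mathematical Physics}, 407:257, 2026.

\bibitem{LLT}
Kyle~L. Liss, Kunhui Luan, and Changhui Tan.
\newblock Sharpness of the {Osgood} threshold for anomalous dissipation and non-uniqueness in passive scalar transport.
\newblock arXiv:2611.24784, 2026.

\bibitem{LM}
Kyle~L. Liss and Jonathan~C. Mattingly.
\newblock The {Batchelor} spectrum for a deterministically driven passive scalar.
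\newblock arXiv:2603.08904, 2026.

\bibitem{Moreau}
Jean-Jacques Moreau.
\newblock Proximit{\'e} et dualit{\'e} dans un espace hilbertien.
\newblock {\em Bulletin de la Soci{\'e}t{\'e} Math{\'e}matique de France}, 93:273--299, 1965.

\end{thebibliography}
\end{document}
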